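\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\title[Monomials as sums of powers of forms]{Base loci and decompositions of monomials as sums of powers of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-rank of a form of degree $kd$ is the least number of $k$-th powers of forms of degree $d$ that add up to it. We compute the $3$-rank of every monomial, which Carlini and Oneto had done for at most three variables. We also prove that their upper bound $2^{k-1}$ is attained in every degree for $k\le 4$. In particular, a product of $4d$ distinct variables needs exactly eight fourth powers.
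\end{abstract}

\maketitle

\section{Introduction}

How many $k$-th powers of forms are needed to write a given monomial? For powers of linear forms the answer is known \cite{CCG}. This article is about powers of forms of higher degree.

Let $f\in\CC[x_1,\dots,x_n]$ be a form of degree $kd$. We study the expressions
\begin{equation}\label{eq:dec}
f=\sum_{i=1}^r g_i^k,\qquad \deg g_i=d.
\end{equation}
The least possible $r$ is the \emph{$k$-rank} of $f$, written $\rk_k(f)$. For $d=1$ it is the Waring rank.

\begin{remark}
Every complex number is a $k$-th power, so we may allow coefficients in \eqref{eq:dec} and ignore nonzero constant factors of $f$. We also allow $g_i=0$. Thus ``a sum of $r$ powers'' means a sum of at most $r$ powers.
\end{remark}

The smallest case left open by Carlini and Oneto \cite[Section 3.3]{CO} already shows how our argument for cubes works. It is the sextic
\[
M=x_1^3x_2x_3x_4 .
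\]
As a product of three quadrics, $M$ is a sum of four cubes, and the question is whether three suffice. Suppose that $M=g_1^3+g_2^3+g_3^3$, and consider the rational map $(g_1:g_2:g_3)$ from $\PP^3$ to $\PP^2$. The Fermat cubic curve pulls back to a union of planes. Since this curve is not rational, the map cannot be dominant (Proposition~\ref{prop:pencil}), so it factors through a pencil of forms. It will follow that $M=m^3u^\alpha v^\beta$ for monomials $m,u,v$ with $\deg u=\deg v$ and $3\mid\alpha+\beta$. Every sextic of this shape is divisible by the square of a quadratic monomial, and $M$ is not. Hence $\rk_3(M)=4$.

The same reasoning settles the problem for cubes in any number of variables.

\begin{theorem}\label{thm:cubes}
Let $M=x_1^{a_1}\cdots x_n^{a_n}$ have degree $3d$, and let $o(M)$ be the number of odd exponents $a_i$. If $M$ is not a cube, then
\[
\rk_3(M)=\begin{cases}3&\text{if } o(M)\le d,\\ 4&\text{if } o(M)>d.\end{cases}
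\]
\end{theorem}

Algorithm~\ref{alg:cubes} writes down a decomposition of this length.

For every $k$, a monomial of degree $kd$ has $k$-rank at most $2^{k-1}$ \cite{CO}. The largest $k$-rank is that of $x_1\cdots x_{kd}$, since all other monomials arise from it by identifying variables. Our second result says that for $k\le4$, using forms of higher degree does not lower this number.

\begin{theorem}\label{thm:fourth}
For every $d\ge1$ we have $\rk_4(x_1\cdots x_{4d})=8$. Hence
\[
\rk_k(x_1\cdots x_{kd})=2^{k-1}\qquad\text{for all } k\le 4 \text{ and all } d\ge1 .
\]
\end{theorem}

The proof takes place at a general point of the base locus of the forms $g_i$. There we assign weights to local coordinates and compare initial forms. We do not know whether the equality holds for $k\ge5$. For those $k$ we prove only the lower bound $e^{\lfloor k/e\rfloor}$, for every $d$ (Theorem~\ref{thm:flat}).

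The $k$-rank of general forms was studied by Fr\"oberg, Ottaviani and Shapiro \cite{FOS}; see \cite{LORS} for binary forms and \cite{FLOS} for a survey. The closest earlier work is \cite{CO}, which contains all the upper bounds that we use. The new part of Theorems~\ref{thm:cubes} and~\ref{thm:fourth} is the lower bounds. In complexity theory, Kayal \cite{Kayal} showed that $\rk_k(x_1\cdots x_{kd})$ grows exponentially in $k$ for fixed $d$. Theorem~\ref{thm:flat} is an explicit bound of this kind, obtained from the affine projections of partial derivatives of Garg, Kayal and Saha \cite{GKS}. Comparing the codimension of a base locus with the singularities of $f$ is also an established idea; see for instance \cite{Kumar}.

Section~\ref{sec:classical} recalls the known results and gives the algorithm. We prove Theorem~\ref{thm:cubes} in Section~\ref{sec:pencils} and Theorem~\ref{thm:fourth} in Section~\ref{sec:base}. Section~\ref{sec:flat} treats arbitrary $k$.

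\section{Classical methods for decomposing monomials: grouping}\label{sec:classical}

\subsection{General results on the rank}

Apart from standard algebraic geometry, we use two results from the literature.

\begin{theorem}[\cite{RS}, \cite{CCG}]\label{thm:RS}
A product of $k$ linearly independent linear forms has Waring rank $2^{k-1}$.
\end{theorem}

The number of ambient variables does not matter here, since extra variables can be set to zero.

\begin{theorem}[{\cite[Theorem 3.2]{CO}}]\label{thm:CO}
A monomial $M$ of degree $kd$ satisfies $\rk_k(M)\le2^{k-1}$. If $k\ge3$, then $\rk_k(M)\ne2$.
\end{theorem}

\subsection{The grouping method}

The method of \cite{CO} is to write $M$ as a product of $k$ monomials of degree $d$, and to substitute these into a Waring decomposition. For cubes it rests on the identities
\begin{align}
6X^2Y&=(X+Y)^3-(X-Y)^3-2Y^3,\label{eq:three}\\
24XYZ&=\sum_{\epsilon,\eta=\pm1}\epsilon\eta\,(X+\epsilon Y+\eta Z)^3.\label{eq:four}
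\end{align}
If $\deg M=3d$, the largest monomial whose square divides $M$ has degree $(3d-o(M))/2$. Therefore
\begin{equation}\label{eq:odd}
M=X^2Y\text{ for monomials $X,Y$ of degree $d$}\iff o(M)\le d.
\end{equation}

\begin{algorithm}[Sums of cubes]\label{alg:cubes}
\hfill\par
\textbf{Input:} a monomial $M$ of degree $3d$.
\begin{enumerate}
\item If all exponents are divisible by $3$, return $M$ as a single cube.
\item Otherwise, if $o(M)\le d$, write $M=X^2Y$ as in \eqref{eq:odd} and apply \eqref{eq:three}.
\item Otherwise write $M=XYZ$ with monomials of degree $d$ and apply \eqref{eq:four}.
\end{enumerate}
\par\textbf{Output:} an expression of $M$ as a sum of cubes.
\end{algorithm}

Theorem~\ref{thm:cubes} says that the output always has minimal length.

\subsection{Limits of closed conditions}\label{sec:limits}

Lower bounds for ranks often come from polynomial equations, such as minors of catalecticant matrices. These cannot prove Theorem~\ref{thm:cubes}, because the sextic of the introduction is a limit of sums of three cubes. To see this, put
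\[
A=x_1^2,\qquad B=x_1x_2+\varepsilon x_3x_4,\qquad C=-x_2^2,
\]
and $G(t)=(A+tB+t^2C)^3$. Then
\[
\lim_{t\to0}\frac{G(t)+G(-t)-2G(0)}{6t^2}=A^2C+AB^2
=2\varepsilon\, x_1^3x_2x_3x_4+\varepsilon^2x_1^2x_3^2x_4^2 .
\]
Now divide by $2\varepsilon$ and let $\varepsilon\to0$.

\section{Lower bounds for cubes: pencils of forms}\label{sec:pencils}

The first step works for any product of linear forms and any exponent $k\ge3$.

\begin{proposition}\label{prop:pencil}
Let $k\ge3$. Let $g_1,g_2,g_3$ be forms of the same degree that span a space of dimension at least two. Suppose that $g_1^k+g_2^k+g_3^k$ is a nonzero product of linear forms. Then
\[
g_i=m\,p_i(u,v),\qquad i=1,2,3,
\]
where $m$ is a form, $u,v$ are coprime forms of the same positive degree, and the $p_i$ are binary forms of the same positive degree.
\end{proposition}

\begin{proof}
Let $m=\gcd(g_1,g_2,g_3)$ and $g_i=mh_i$. Then $F=h_1^k+h_2^k+h_3^k$ is again a product of linear forms, and $\varphi=(h_1:h_2:h_3)$ is a nonconstant rational map from $\PP^{n-1}$ to $\PP^2$.

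Suppose that $\varphi$ is dominant. Then $n\ge3$, and on a general plane $\Pi\subseteq\PP^{n-1}$ the map $\varphi$ is still dominant and $F$ is not identically zero. By blowing up points we obtain a smooth surface $X\to\Pi$ on which $\varphi$ becomes a surjective morphism $\psi\colon X\to\PP^2$. Let $E\subset\PP^2$ be the Fermat curve of degree $k$, which is smooth of positive genus. Some irreducible curve $D\subset X$ is mapped onto $E$ by $\psi$.

If $D$ is exceptional over $\Pi$, it is rational. Otherwise $D$ is the strict transform of a curve $D_0\subset\Pi$. At a general point of $D_0$, either all the $h_i$ vanish or $(h_1:h_2:h_3)\in E$. So $F$ vanishes on $D_0$, and $D_0$ is a line. In both cases a rational curve dominates $E$, which is impossible.

Hence the closure of the image of $\varphi$ is a curve, and it is rational by L\"uroth's theorem. Its normalization is a map $(p_1:p_2:p_3)\colon\PP^1\to\PP^2$ given by binary forms with no common zero. The map $\varphi$ lifts to a map $(u:v)$ to $\PP^1$, with $u,v$ coprime. The ideal of the $p_i$ contains a power of each variable, so the forms $p_i(u,v)$ have no common factor. They therefore agree with the $h_i$ up to a common constant.
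\end{proof}

\begin{corollary}\label{cor:shape}
Let $k\ge3$ and let $M$ be a monomial with $\rk_k(M)=3$. Then $M=m^ku^\alpha v^\beta$, where $m,u,v$ are monomials, $\deg u=\deg v$, and $\alpha+\beta=k\delta$ for an integer $\delta\ge1$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:pencil} gives $M=m^kB(u,v)$, where $B=\sum p_i^k$ is a binary form of degree $k\delta$. Every linear factor of $B$ yields a divisor of $M$, hence a monomial, in the pencil $\langle u,v\rangle$. Nonproportional factors yield distinct monomials. Three distinct monomials are linearly independent, so $B$ has at most two distinct linear factors. It has at least two, because $M$ is not a $k$-th power. We take the two resulting monomials as the new $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
By Theorem~\ref{thm:CO} the $3$-rank is $3$ or $4$. If $o(M)\le d$, it is $3$ by \eqref{eq:three} and \eqref{eq:odd}.

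Conversely, suppose that it is $3$, and write $M=m^3u^\alpha v^\beta$ with $\alpha+\beta=3\delta$. Then $d=\deg m+\delta\deg u$. We have
\[
\lfloor\alpha/2\rfloor+\lfloor\beta/2\rfloor\ \ge\ \frac{3\delta-2}{2}\ >\ \delta-1,
\]
so the integer on the left is at least $\delta$. Thus $m\,u^{\lfloor\alpha/2\rfloor}v^{\lfloor\beta/2\rfloor}$ has degree at least $d$, and its square divides $M$. By \eqref{eq:odd}, $o(M)\le d$.
\end{proof}

\subsection{Examples in four and five variables}

Since $o(M)\equiv d\pmod2$, a monomial of $3$-rank four has $d+2\le o(M)\le n$. For each $n$ there are therefore only finitely many of them. For $n\le5$ they are, up to renaming the variables,
\begin{gather*}
x_1x_2x_3,\qquad x_1^3x_2x_3x_4,\qquad x_1^2x_2x_3x_4x_5,\\
x_1^5x_2x_3x_4x_5,\qquad x_1^3x_2^3x_3x_4x_5 .
\end{gather*}
The second and the third are the two monomials singled out as open in \cite[Section 3.3]{CO}.

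\section{Lower bounds for fourth powers: base loci and weights}\label{sec:base}

\subsection{The base locus}

If $r$ polynomials on affine space have a common zero, then every component of their zero locus has codimension at most $r$. A general point of such a component lies on at most $r$ coordinate hyperplanes. Here is a first consequence.

\begin{lemma}\label{lem:ideal}
Let $\gamma_1,\gamma_2,\gamma_3$ be polynomials with a common zero. Then no product of distinct variables lies in the ideal $(\gamma_1^3,\gamma_2^3,\gamma_3^3)$.
\end{lemma}

\begin{proof}
Suppose that $f=\sum h_i\gamma_i^3$ is such a product. Choose a common zero $p$ of the $\gamma_i$ that lies on at most three coordinate hyperplanes. Since $f$ has multiplicity at least three at $p$, its cubic Taylor term there is a product of three independent linear forms. This term equals $\sum h_i(p)(d_p\gamma_i)^3$, contrary to Theorem~\ref{thm:RS}.
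\end{proof}

For seven fourth powers, the multiplicity at the chosen point may be $5$, $6$ or $7$, and then the quartic Taylor term vanishes. We need the following statement, whose proof is in Section~\ref{sec:proof}.

\begin{proposition}\label{prop:local}
Let $\mm$ be the maximal ideal of $\CC[[z_1,\dots,z_n]]$, and let $\mu\le\min(n,7)$. Then $z_1\cdots z_\mu$ is not a sum of seven fourth powers of elements of $\mm$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
Suppose that $x_1\cdots x_{4d}=\sum_{i=1}^7g_i^4$. The $g_i$ vanish at the origin, so they have a common zero $p$ lying on $\mu\le7$ coordinate hyperplanes. At $p$ the monomial is a unit times a product of $\mu\ge1$ local coordinates. Absorbing the unit into one of them contradicts Proposition~\ref{prop:local}. So the $4$-rank is at least $8$, and Theorem~\ref{thm:CO} gives equality. The case $k=3$ follows from Theorem~\ref{thm:cubes} or from Lemma~\ref{lem:ideal}, and the cases $k\le2$ are immediate.
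\end{proof}

\subsection{Relations among powers}

We use weights as follows. Once positive weights are assigned to a system of local coordinates, $\wt(f)$ is the least weight of a monomial of $f$, and $\ini(f)$ is the sum of the terms of that weight. We have $\wt(fg)=\wt(f)+\wt(g)$ and $\ini(fg)=\ini(f)\ini(g)$.

\begin{lemma}\label{lem:seven}
Let $\ell_1,\dots,\ell_r$ be nonzero linear forms with $r\le7$ and $\sum\ell_i^4=0$. Divide them into classes of proportional forms. Then one of the following holds.
\begin{enumerate}
\item[(A)] The $\ell_i$ span a space of dimension two, and there are at least six classes.
\item[(B)] The sum of the $\ell_i^4$ over each class is zero. In particular each class has at least two members, and there are at most three classes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of classes with nonzero sum, viewed as points of a projective space, and suppose that $P\neq\emptyset$. The relation shows that a quartic through all points of $P$ but one also contains the last one. Products of four hyperplanes then show that $|P|\ge6$.

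Suppose that $P$ is not contained in a line. If some line contains three points of $P$, choose $p\in P$ off that line. One hyperplane through the line and at most three more cover $P\setminus\{p\}$ and miss $p$. If no three points are collinear, choose any $p\in P$ and cover the other points in pairs by three hyperplanes that miss $p$. Both cases are impossible, so $P$ lies on a line.

A class outside $P$ would have at least two members, which $r\le7$ and $|P|\ge6$ do not allow. Thus (A) holds.
\end{proof}

The next lemma describes what a single class in case (B) can contribute.

\begin{lemma}\label{lem:moments}
Let $c_1,\dots,c_\nu$ be nonzero numbers, let $p_1,\dots,p_\nu$ be forms of the same degree, and put $S_j=\sum_i c_ip_i^j$. Assume that $S_0=S_1=0$.
\begin{enumerate}
\item If $\nu=2$, then $p_1=p_2$. If $\nu=3$, then $S_2$ is a square, and it is zero only if all the $p_i$ are equal.
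\item If $\nu\le5$, the $p_i$ are quadrics and $S_2=0$, then $S_3$ is the cube of a quadric or a polynomial in two linear forms.
\item If $\nu\le7$, the $p_i$ are quadrics and $S_2=0$, then $S_3$ is not a product of six independent linear forms.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $p_\nu$ from every $p_i$ preserves $S_1$ and $S_2$. It also preserves $S_3$ when $S_2=0$. So we may assume that $p_\nu=0$. The map $p=(p_1,\dots,p_\nu)$ then takes values in
\[
H=\Big\{y\in\CC^\nu:\ \sum c_iy_i=0,\ y_\nu=0\Big\}.
\]
The quadratic form $Q(y)=\sum c_iy_i^2$ is nondegenerate on $\CC^\nu$, and $\mathbf 1=(1,\dots,1)$ is isotropic. The space $H$ is a complement of $\mathbf 1$ in $\mathbf 1^\perp$. Hence $\dim H=\nu-2$ and $Q$ is nondegenerate on $H$. This proves (1).

In (2) and (3), the map $p$ takes values in the cone $K=\{Q=0\}\subseteq H$. If $\dim H\le2$, its image lies in a line, so $S_3$ is a cube. If $\dim H=3$, then $K$ is the cone over a smooth conic. By unique factorization, $p=(hA^2,hAB,hB^2)$ in suitable coordinates on $H$. Either $A,B$ are constants, or $h$ is a constant and $A,B$ are linear. This proves (2).

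For (3), suppose that $S_3$ is a product of six distinct variables. Since $\dim K\le4$, the nonempty fiber $p^{-1}(0)$ has a component of codimension at most $4$. At a general point $x$ of this component, the number $\mu$ of vanishing factors of $S_3$ is at most $4$. The image of $d_xp$ is an isotropic subspace of $H$, and $\dim H\le5$. So the span $L$ of the differentials $d_xp_i$ has dimension at most two.

Choose affine coordinates $(u,w)$ centered at $x$, where $u$ is a basis of $L$. Give weight $2$ to the $u$'s and weight $1$ to the $w$'s. Every $p_i$ has weight at least $2$, so $\wt(S_3)\ge6$. On the other hand $\wt(S_3)=\mu+t$, where $t\le\dim L$ is the number of vanishing factors that lie in $L$. Hence $\mu=4$ and $t=\dim L=2$.

Let $y_i$ be the part of $p_i$ of weight $2$. Then $y=(y_i)$ takes values in $K$, and $\sum c_iy_i^3=\ini(S_3)$. Substitute $w=\tau w_0$ for a general vector $w_0$. The $y_i$ become linear forms in $u_1,u_2,\tau^2$, and $\ini(S_3)$ becomes a product of three independent linear forms in these three quantities. So $y$ becomes an injective linear map $\CC^3\to H$ with isotropic image. This is impossible, since $\dim H\le5$.
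\end{proof}

\subsection{Proof of the local statement}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $f=z_1\cdots z_\mu=\sum_{i=1}^7g_i^4$ with $g_i\in\mm$. Then $\mu\ge4$. If $\mu=4$, the terms of degree four contradict Theorem~\ref{thm:RS}. So $5\le\mu\le7$, and the fourth powers of the linear parts of the $g_i$ add up to zero.

Let $L\subseteq\mm/\mm^2$ be the span of these linear parts, and let $s=\dim L$. We have $s\ge1$ because $f\notin\mm^8$, and $s\le3$ by Lemma~\ref{lem:seven}. Let $t\le s$ be the number of factors $z_a$ of $f$ whose class lies in $L$.

\smallskip
\emph{The weights.} Choose $u_1,\dots,u_s$ among the $g_i$ so that their linear parts form a basis of $L$. Complete them to formal coordinates $(u,w)$, and write
\[
g_i=\lambda_i(u)+h_i(u,w),\qquad \lambda_i\text{ linear},\quad h_i\in\mm^2 .
\]
Let $b\ge2$ be the least order of the series $h_i(0,w)$. If the $w$'s have weight $1$ and the $u$'s have a finite weight $b'$ with $2\le b'\le b$, then every $g_i$ has weight at least $b'$. The $t$ factors of $f$ with class in $L$ have weight at most $b'$, and the others have weight $1$. Therefore
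\begin{equation}\label{eq:weights}
4b'\ \le\ \wt(f)\ \le\ tb'+\mu-t .
\end{equation}
This gives $b'\le4$, so $b$ is finite. From now on we take $b'=b$.

The part of $g_i$ of weight $b$ is $y_i=\lambda_i(u)+q_i(w)$, where $q_i$ is a form of degree $b$. The $q_i$ are not all zero, and $q_i=0$ for the $s$ indices used to define $u$. Put
\[
\Phi=\sum_{i=1}^7y_i^4 .
\]
Either $\Phi=0$, or $\wt(f)=4b$ and $\Phi=\prod_a\ini(z_a)$. The factor $\ini(z_a)$ involves $u$ exactly when $z_a$ has weight $b$. In that case it is the linear part of $z_a$, which is a linear form in $u$, plus a form in $w$. So if $\Phi\neq0$, its part of highest degree in $u$ is
\begin{equation}\label{eq:top}
\lambda'_1(u)\cdots\lambda'_\rho(u)\,m(w),\qquad \lambda'_1,\dots,\lambda'_\rho\text{ linearly independent},
\end{equation}
where $m\ne0$ and $\rho$ is the number of factors of $f$ of weight $b$.

Suppose that the nonzero $\lambda_i$ are in case (B) of Lemma~\ref{lem:seven}. For each class $G$ choose a representative $\lambda_G$, and write $y_i^4=c_i(\lambda_G+p_i)^4$ for $i\in G$, where $p_i$ is a nonzero constant times $q_i$. Put $S_j(G)=\sum_{i\in G}c_ip_i^j$. Then $S_0(G)=0$ and
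\begin{equation}\label{eq:expand}
\Phi=\sum_G\Big(4\lambda_G^3S_1(G)+6\lambda_G^2S_2(G)+4\lambda_GS_3(G)+S_4(G)\Big)+\sum_{\lambda_i=0}q_i^4 .
\end{equation}
There are at most three classes. So the $\lambda_G^2$ are linearly independent, and so are the $\lambda_G^3$.

\smallskip
\emph{Case 1: $s=3$.} We are in case (B). There are three classes, of sizes $(2,2,2)$ or $(2,2,3)$. Each contains one of the $u$'s, and hence an index with $p_i=0$.

If some $S_1(G)\neq0$, then $\rho=3$. Comparing \eqref{eq:top} with \eqref{eq:expand} at a general $w$ writes a product of three independent linear forms as a sum of three cubes. This contradicts Theorem~\ref{thm:RS}. So all $S_1(G)$ vanish, and by Lemma~\ref{lem:moments}(1) the $p_i$ vanish on the classes of size two.

If a class $G$ of size three has $S_2(G)\ne0$, then $\rho=2$ and $\lambda_1'\lambda_2'$ is proportional to $\lambda_G^2$, which is absurd. So, again by Lemma~\ref{lem:moments}(1), the $p_i$ vanish on all three classes.

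Since some $q_i$ is nonzero, there is exactly one index $i$ outside the classes, and $\Phi=q_i^4\neq0$. Thus $\rho=0$, and every factor of $f$ has weight at most $b-1$. Then
\[
4b=\wt(f)\le t(b-1)+\mu-t\le 3b+1,
\]
contrary to $b\ge2$.

\smallskip
We may now assume that $s\le2$. Then \eqref{eq:weights} gives $4b\le2b+5$, so $b=2$. The $t$ factors with class in $L$ have weight exactly $2$, so $\wt(f)=\mu+t$, and this number is $8$ or $9$. The initial forms of the other $\mu-t$ factors are their classes modulo $L$. These are linear forms in $w$ that span a space of dimension at least $\mu-s$.

\smallskip
\emph{Case 2: $s\le 2$ and $\wt(f)=9$.} Here $\mu=7$, $t=s=2$ and $\Phi=0$. The five factors of $\ini(f)$ of weight one are independent. The other two have the form $\lambda'_j(u)+q'_j(w)$ with $\lambda_1',\lambda_2'$ independent. So after a polynomial change of coordinates, $\ini(f)$ is a product of seven distinct variables.

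We claim that the nonzero $y_i$ fall into at most three proportionality classes. Substitute $w=\tau w_0$ for a general $w_0$. The nonzero $y_i$ become nonzero linear forms in $u_1,u_2,\tau^2$. They span a space of dimension three, because they include $u_1,u_2$ and some $q_i$ is nonzero. So they satisfy (B). Since $w_0$ is general, two forms $y_i$ with $\lambda_i\neq0$ become proportional only if they already were. Hence the $y_i$ with $\lambda_i\ne0$ split into classes, on each of which the fourth powers add up to zero. There are at least two such classes, and each has at least two members.

At most three indices remain, and they satisfy $\sum_{\lambda_i=0}q_i^4=0$. A rational map from a projective space to the Fermat quartic curve is constant. So the nonzero $q_i$ among them, if there are any, form a single class with at least two members. All classes of nonzero $y_i$ thus have at least two members, and the claim follows.

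Let $\gamma_1,\gamma_2,\gamma_3$ represent the classes, with a repetition if needed. They vanish at the origin. If $y_i'$ is the part of $g_i$ of weight $3$, then
\[
\ini(f)=4\sum_iy_i^3y_i'\in(\gamma_1^3,\gamma_2^3,\gamma_3^3).
\]
This contradicts Lemma~\ref{lem:ideal}.

\smallskip
\emph{Case 3: $s\le2$ and $\wt(f)=8$.} Here $\Phi=\ini(f)$ and $\rho=t\in\{1,2\}$. The form $m$ in \eqref{eq:top} is a product of $8-2t$ linear forms, which span a space of dimension at least $8-t-s\ge4$. In particular:
\begin{equation}\label{eq:m}
\begin{gathered}
m\text{ is neither a power of a quadric}\\
\text{nor a polynomial in two linear forms.}
\end{gathered}
\end{equation}
The part of $\Phi$ of degree three in $u$ vanishes, that is, $\sum\lambda_i^3q_i=0$.

Suppose first that the nonzero $\lambda_i$ satisfy (A), and let $\nu\in\{6,7\}$ be their number. Their cubes span the binary cubics, so the linear relations among these cubes form a space of dimension $\nu-4$. Differentiating $\sum\lambda_i^4=0$ shows that this space contains the vectors $(\lambda_i(a))_i$ for $a\in\CC^2$. Hence the relations that vanish at the two indices defining $u$ form a space of dimension $\nu-6$. If $\nu=7$, all the $q_i$ are therefore multiples of one quadric $q$. If $\nu=6$, the same is true, because only the index with $\lambda_i=0$ can have $q_i\ne0$. So $m$ is proportional to $q^{4-t}$, contrary to \eqref{eq:m}.

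Suppose now that (B) holds. Then $S_1(G)=0$ for all $G$.

If $t=2$, we have $6\sum_G\lambda_G^2S_2(G)=\lambda_1'\lambda_2'\,m$. So every $S_2(G)$ is a constant multiple of $m$, and at least two of them are nonzero. By Lemma~\ref{lem:moments}(1), the two corresponding classes have at least three members each. One of them has exactly three, so $m$ is a square. This contradicts \eqref{eq:m}.

If $t=1$, then also $S_2(G)=0$ for all $G$. On a class with at most three members the $p_i$ are all equal, so $S_3(G)=0$. At most one class $G$ has four or more members. By \eqref{eq:top} and \eqref{eq:expand}, this class exists and $m$ is proportional to $S_3(G)$. If $s=2$, there is another class, so $|G|\le5$, and Lemma~\ref{lem:moments}(2) contradicts \eqref{eq:m}. If $s=1$, then $m$ is a product of six independent linear forms, contrary to Lemma~\ref{lem:moments}(3).
\end{proof}

\begin{remark}
Because the argument is local, it applies to other forms as well. Let $f$ have degree $4d$ in $n\ge8$ variables, and suppose that it defines a reduced normal crossing divisor in $\PP^{n-1}$. Seven forms on $\PP^{n-1}$ have a common zero, and the points of multiplicity at least eight on the divisor have codimension at least eight. So Proposition~\ref{prop:local} gives $\rk_4(f)\ge8$. If $f$ is a product of linear forms, grouping gives equality.
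\end{remark}

\section{Rank bounds for arbitrary exponents}\label{sec:flat}

The proof above used that the multiplicity $\mu\le2^{k-1}-1$ is smaller than $2k$, so that some $g_i$ has a nonzero linear part. This inequality fails for $k\ge5$. For those $k$ we use a flattening, that is, a matrix that depends linearly on $f$ and has small rank on each summand. The matrix below is the one of \cite{GKS}, and for a product of variables its rank is easy to compute.

\begin{theorem}\label{thm:flat}
Let $1\le j<k$ and $d\ge1$. If $x_1\cdots x_{kd}$ is a sum of $r$ $k$-th powers of forms of degree $d$, or a limit of such sums, then
\[
r\ \ge\ \binom{kd}{j}\Big/\binom{jd}{j}\ \ge\ \Big(\frac kj\Big)^j .
\]
In particular $\rk_k(x_1\cdots x_{kd})\ge e^{\lfloor k/e\rfloor}$.
\end{theorem}

\begin{proof}
Put $N=kd$. Choose linear forms $l=(l_1,\dots,l_N)$ on $\PP^j$, any $j+1$ of which are independent. For a form $f$ of degree $N$, define
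\[
P_f\colon\CC[\partial_1,\dots,\partial_N]_j\longrightarrow H^0\big(\PP^j,\OO(N-j)\big),\qquad D\longmapsto (Df)(l).
\]
If $f=g^k$, the image lies in $g(l)^{k-j}\cdot H^0(\PP^j,\OO(jd-j))$, so $\rank P_f\le\binom{jd}{j}$. The map $P_f$ is linear in $f$. Hence its rank is at most $r\binom{jd}j$ on sums of $r$ powers, and also on their limits.

For $f=x_1\cdots x_N$, the image is spanned by the products $F_I=\prod_{i\notin I}l_i$ with $|I|=j$. Let $p_I$ be the point where the $l_i$ with $i\in I$ vanish. No other $l_i$ vanishes there, so $F_J(p_I)\ne0$ exactly when $J=I$. The $F_I$ are therefore independent, and $\rank P_f=\binom Nj$. This proves the first inequality.

The second follows from $(kd-i)/(jd-i)\ge k/j$ for $0\le i<j$. The last assertion is trivial for $k\le2$, and for $k\ge3$ we take $j=\lfloor k/e\rfloor$.
\end{proof}

For $d\ge2$, this flattening gives only the bounds $3$ for cubes and $5$ for fourth powers, while the true values are $4$ and $8$. For $k\ge5$ and $d\ge2$, we leave open whether $\rk_k(x_1\cdots x_{kd})=2^{k-1}$.

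\end{document}
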